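\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Neumann problem for curvature quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global $C^2$ estimates for admissible graphs of prescribed curvature quotient $\sigma_k/\sigma_{k-1}$, $2\le k\le n-1$, with Neumann boundary data. The domain need not be convex. It is subject to a condition of Serrin type on its principal curvatures, with the largest one deleted. Under this condition the Robin problem is solvable for all smooth data exactly when the equation has a subsolution. We show by examples that the constant in the condition is optimal, and that uniform convexity does not ensure classical solvability for any quotient $\sigma_k/\sigma_l$ with $l\ge1$.
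\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Neumann problem for the curvature quotient equation
\begin{equation}\label{eq}
\frac{\sigma_k(\kappa[u])}{\sigma_{k-1}(\kappa[u])}=\psi(x)\quad\text{in }\Omega\subset\R^n .
\end{equation}
Here $\sigma_j$ is the $j$-th elementary symmetric function, $\sigma_0=1$, and $\kappa[u]=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures of the graph of $u$ with respect to the upward normal. We call $u$ \emph{admissible} if $\kappa[u]$ lies everywhere in the G\aa rding cone
\[
\Gamma_k=\{\lambda:\ \sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
The equation is elliptic at admissible functions, which need not be convex when $k<n$. A \emph{subsolution} is an admissible $\underline u\in C^2(\overline\Omega)$ satisfying the equation with $\ge$ in place of $=$. No boundary condition is imposed on it.

The Dirichlet problem for curvature equations has a well developed theory. Serrin \cite{S} found the sharp condition on the boundary for the mean curvature equation. Fully nonlinear equations were treated by Caffarelli--Nirenberg--Spruck \cite{CNS} and Ivochkina \cite{I}, and curvature quotients by Lin--Trudinger \cite{LinT} and Ivochkina--Lin--Trudinger \cite{ILT}.

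The Neumann problem is understood for equations in the eigenvalues of $D^2u$. On uniformly convex domains it was solved by Lions--Trudinger--Urbas \cite{LTU} for Monge--Amp\`ere equations, by Ma--Qiu \cite{MQ} and Qiu--Xia \cite{QX} for $k$-Hessian equations, and by Chen--Zhang \cite{CZ} for Hessian quotients. Much less is known for curvature equations. The Gauss curvature is covered by \cite{LTU}, the mean curvature by Ma--Xu \cite{MX} and Ma--Wang--Wei \cite{MWW}, and a class of two dimensional equations by Urbas \cite{U}. Recently Qiu \cite{Q} solved $\sigma_2(\kappa)=1$, with $u_\nu$ equal to a negative multiple of $u$ or to a constant, on uniformly convex domains in $\R^3$ under a volume bound. He points out that the reduction of \cite{LTU} to the double normal derivative does not apply directly to curvature equations, and he leaves the boundary second derivative estimate open for general $k$.

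We settle the Neumann problem for \eqref{eq} in all dimensions $n\ge3$. The answer is different from the one for Hessian quotients, because the curvature of the boundary has to be compared with $\psi$. Let $\nu$ be the outer unit normal and $\mu_1\ge\dots\ge\mu_{n-1}$ the principal curvatures of $\partial\Omega$, positive for a ball. Put $\mu'=(\mu_2,\dots,\mu_{n-1})$. Our condition is
\begin{equation}\label{serrin}
\mu'\in\Gamma_{k-1}\quad\text{and}\quad
\frac{\sigma_{k-1}(\mu')}{\sigma_{k-2}(\mu')}\ge\psi\qquad\text{on }\partial\Omega .
\end{equation}

\begin{theorem}\label{th1}
Let $2\le k\le n-1$, let $\Omega\subset\R^n$ be a smooth bounded domain, and let $\psi\in C^\infty(\overline\Omega)$ be positive and satisfy \eqref{serrin}. For every $\varphi\in C^\infty(\partial\Omega)$, equation \eqref{eq} has an admissible solution $u\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{robin}
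u_\nu=-u+\varphi(x)\quad\text{on }\partial\Omega
\end{equation}
if and only if it has a subsolution. The solution is unique.
\end{theorem}

For constant curvature we also solve the classical Neumann problem.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, assume that $\Omega$ is uniformly convex, that $\psi$ is constant and that a subsolution exists. For every $\varphi\in C^\infty(\partial\Omega)$ there is exactly one constant $c$ for which \eqref{eq} has an admissible solution $u\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{neumann}
u_\nu=c+\varphi(x)\quad\text{on }\partial\Omega .
\end{equation}
Any two such solutions differ by a constant.
\end{theorem}

The same estimates apply to linear Weingarten equations.

\begin{theorem}\label{th3}
Let $\alpha_0,\dots,\alpha_{k-2}\ge0$ and $\alpha_{k-1}>0$ be constants. Theorems \ref{th1} and \ref{th2} hold for the equation $\sigma_k(\kappa[u])=\sum_{l=0}^{k-1}\alpha_l\sigma_l(\kappa[u])$ if \eqref{serrin} is replaced by
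\begin{equation}\label{serrin2}
\mu'\in\Gamma_{k-1}\quad\text{and}\quad
\sigma_{k-1}(\mu')\ge\sum_{l=1}^{k-1}\alpha_l\sigma_{l-1}(\mu')\qquad\text{on }\partial\Omega .
\end{equation}
\end{theorem}

The next result shows that a condition of this kind is needed for every proper quotient, and that $\psi$ cannot be replaced in \eqref{serrin} by $(1-\varepsilon)\psi$.

\begin{theorem}\label{th4}
Let $n\ge3$, $1\le l<k\le n$ and $0<\varepsilon<1$. There is a smooth uniformly convex domain $\Omega$ on which the equation $(\sigma_k/\sigma_l)(\kappa[u])=1$ has a strict subsolution, while each of the problems \eqref{robin} and \eqref{neumann} has, for some smooth $\varphi$, no admissible solution in $C^2(\overline\Omega)$. Moreover, on $\partial\Omega$,
\[
\frac{\sigma_{k-1}(\mu')}{\sigma_{l-1}(\mu')}\ge1-\varepsilon\ \text{ if }k\le n-1,
\qquad \mu_{n-1}\ge\frac1\varepsilon\ \text{ if }k=n .
\]
\end{theorem}

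\begin{remark}
For $k=2$, condition \eqref{serrin} reads $\mu_2+\dots+\mu_{n-1}\ge\psi$. For $k\le n-2$ it allows nonconvex domains. On a ball of radius $R$ with constant $\psi$ it reads $R\psi\le\frac{n-k}{k-1}$, while comparison with a sphere shows that a subsolution exists exactly when $R\psi<\frac{n-k+1}{k}$. If $2k\le n+1$, the second inequality implies the first. It is then necessary and sufficient for solvability on the ball, whatever $\varphi$ is.
\end{remark}

\begin{remark}
The main new point is the reduction to the double normal derivative. The boundary condition says that a known vector field $V$ is tangent to the graph along its boundary. In the induced metric $V$ is oblique to that boundary. We measure the second fundamental form in another metric, which makes $V$ normal and is a small perturbation of the degenerate form $|Y|^2-\ip YV^2$. Every error of the highest order caused by this change is either small or contains the curvature in the direction $V$. Errors of the second kind can be absorbed by means of the boundary condition.
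\end{remark}

\begin{remark}
By Theorem \ref{th4}, no lower bound on the curvatures of $\partial\Omega$ extends Theorem \ref{th1} to $k=n$. We do not prove existence for $\sigma_k/\sigma_l$ with $l\le k-2$, since our estimates use the boundedness of the trace of the linearized operator.
\end{remark}

Section 2 contains the algebraic inequalities and the geometric identities. Sections 3, 4 and 5 give the $C^0$, $C^1$ and $C^2$ estimates. Theorems \ref{th1}--\ref{th3} are proved in Section 6, and Theorem \ref{th4} in Section 7.

\section{Preliminaries}

\subsection{Elementary symmetric functions}
For $\lambda\in\Gamma_j\subset\R^m$ put
\[
Q_j=\frac{\sigma_j}{\sigma_{j-1}},\qquad
\K_j=\sum_i\lambda_i^2\,\partial_iQ_j,\qquad
\lambda_-=\max\{0,-\min_i\lambda_i\},
\]
and let $(\lambda|i)$ be $\lambda$ with its $i$-th entry deleted. In this subsection and the next, $c$ and $C$ are positive constants depending only on the dimension. The following facts are standard; see \cite{HS} and \cite[Section 2]{CZ}.

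\begin{proposition}\label{basic}
For $0\le l<j$ the function $(\sigma_j/\sigma_l)^{1/(j-l)}$ is concave on the convex cone $\Gamma_j$ and has positive partial derivatives. Let $\lambda\in\Gamma_j$ have largest entry $\lambda_1$. Then $(\lambda|1)\in\Gamma_{j-1}$, $Q_1>\dots>Q_j$, $\partial_iQ_j\ge\partial_1Q_j$ for all $i$, and
\begin{gather}
\frac{m-j+1}{j}\le\sum_i\partial_iQ_j\le m-j+1,\label{trace}\\
\lambda_1\sigma_{j-1}(\lambda|1)\ge\frac jm\sigma_j(\lambda),\label{top}\\
\K_j=jQ_j^2-(j+1)\frac{\sigma_{j+1}}{\sigma_{j-1}}.\label{Kj}
\end{gather}
\end{proposition}

The next proposition is \cite[Lemma 2.5]{CZ}, combined with \eqref{trace}.

\begin{proposition}\label{negative}
If $\lambda\in\Gamma_j$ and $\lambda_i<0$, then $\partial_iQ_j\ge c$.
\end{proposition}

\subsection{A key lemma}
Following an idea of \cite{MQ}, Chen and Zhang proved that quotient operators are uniformly elliptic where $\lambda_-$ is comparable to $|\lambda|$ \cite[Lemma 2.7]{CZ}. We need a version of this with a quadratic rate.

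\begin{lemma}\label{key}
For $\lambda\in\Gamma_j$ we have
\begin{gather}
c(Q_j^2+\lambda_-^2)\le\K_j\le C(Q_j^2+\lambda_-^2),\label{key1}\\
\partial_iQ_j\ge c\,\K_j/|\lambda|^2\quad\text{for all }i.\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and \eqref{trace} give $Q_j^2\le C\K_j$, and Proposition \ref{negative} gives $\lambda_-^2\le C\K_j$. This is the lower bound in \eqref{key1}.

For $1\le i<j$ we have $\sigma_{i+1}>0$, so $c\lambda_-^2\le\K_i\le iQ_i^2$ by \eqref{Kj}. Thus $\lambda_-\sigma_{i-1}\le C\sigma_i$. Expanding the inequality $\sigma_{j+1}(\lambda+\lambda_-(1,\dots,1))\ge0$, we find
\[
-\sigma_{j+1}\le C\sum_{i=0}^{j}\lambda_-^{j+1-i}\sigma_i
\le C(\lambda_-\sigma_j+\lambda_-^2\sigma_{j-1}).
\]
Together with \eqref{Kj}, this gives the upper bound.

Inequality \eqref{key2} is trivial for $j=1$. Let $j\ge2$, let $\lambda_1$ be the largest entry, and put $\lambda'=(\lambda|1)$ and $s_i=\sigma_i(\lambda')$. Letting $\lambda_1$ increase to infinity shows that $Q_{j-1}(\lambda')\ge Q_j(\lambda)$. Also $\lambda'_-=\lambda_-$. Hence $\K_{j-1}(\lambda')\ge c\K_j(\lambda)$ by \eqref{key1}. By \eqref{Kj} and \eqref{top},
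\[
j\,\partial_1Q_j=\frac{j(s_{j-1}^2-s_js_{j-2})}{\sigma_{j-1}^2}
\ge\frac{s_{j-2}^2}{\sigma_{j-1}^2}\,\K_{j-1}(\lambda')
\ge\frac{c\,\K_j(\lambda)}{\lambda_1^2}.
\]
Since $\partial_iQ_j\ge\partial_1Q_j$, the proof is complete.
\end{proof}

Write $f=Q_k$, $f_i=\partial f/\partial\kappa_i$ and $\K=\sum f_i\kappa_i^2$. The function $f$ is symmetric, concave and homogeneous of degree one on $\Gamma_k$. Beyond this, Sections 3--5 use only that
\begin{equation}\label{P}
c\le\sum_i f_i\le C,\qquad f_i\ge c\ \text{ if }\kappa_i<0,\qquad
f_i\ge\frac{c\K}{|\kappa|^2}>0\ \text{ for all }i .
\end{equation}
If $\lambda\in\Gamma_{k-1}\subset\R^{n-1}$, then $(t,\lambda)\in\Gamma_k$ for large $t$. The function $f_\infty(\lambda)=\lim_{t\to\infty}f(t,\lambda)$ is nondecreasing in each variable, and \eqref{serrin} says that
\begin{equation}\label{S}
(\mu',0)\in\Gamma_{k-1},\qquad f_\infty(\mu',0)\ge\psi\quad\text{on }\partial\Omega .
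\end{equation}

\subsection{Identities on the graph}
In Sections 3--5, $u\in C^\infty(\overline\Omega)$ is an admissible solution of
\begin{equation}\label{prob}
f(\kappa[u])=\psi\ \text{ in }\Omega,\qquad
u_\nu=-\gamma u+\varphi\ \text{ on }\partial\Omega,\qquad 0<\gamma\le1 .
\end{equation}
Fix $d\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Extend $\nu$ by $\nu=-Dd$, and extend $\varphi$ smoothly. We regard $d,\nu,\varphi,\psi$ as defined on $\overline\Omega\times\R$ and independent of $x_{n+1}$.

Let $\Sigma$ be the graph of $u$, $N$ its upward unit normal, $E=e_{n+1}$, and
\[
v=\ip NE=(1+|Du|^2)^{-1/2}.
\]
The second fundamental form is $h=vD^2u$ in graph coordinates. For $Y\in\R^{n+1}$, let $Y^T$ be its tangential part, and let $hY$ be the shape operator applied to $Y^T$. Put
\[
\Phi=\varphi-\gamma x_{n+1},\quad b=(1+\Phi^2)^{-1/2},\quad V=b(\nu+\Phi E),\quad
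w=\ip NV=bv(\Phi-Du\cdot\nu).
\]
Near the boundary $|V|=1$ and $\ip V\nu=b$. The boundary condition means that $w=0$ on $\partial\Sigma$.

Let $F(h)=f(\kappa)$. In an orthonormal frame of $\Sigma$ set $F^{ij}=\partial F/\partial h_{ij}$ and
\[
L=F^{ij}\nabla_i\nabla_j,\qquad \ip Y{Y'}_F=F^{ij}Y_iY'_j,\qquad |Y|_F^2=\ip YY_F .
\]
Then $|Y|_F\le C|Y|$ and $|hY|_F\le\sqrt\K\,|Y|$. Moreover $\K\ge\psi^2/\sum f_i$ is bounded below, so we may absorb constants into multiples of $\sqrt\K$ or $\K$.

For a function $g$ on $\R^{n+1}$, the Gauss, Weingarten and Codazzi equations give
\begin{equation}\label{id1}
Lg=F^{ij}D^2g(e_i,e_j)+\psi\ip{Dg}N,\quad
\nabla_iN=-he_i,\quad LN=-\K N-\nabla\psi .
\end{equation}
Since $\ip{D\psi}E=0$, it follows that
\begin{equation}\label{id2}
\nabla v=-hE,\qquad Lv=(-\K+\ip{D\psi}N)\,v .
\end{equation}
If $Y$ is an ambient vector field and $y=\ip NY$, then
\begin{equation}\label{id3}
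|\nabla y+hY|\le C,\qquad |Ly+\K y|\le C\sqrt\K ,
\end{equation}
where $C$ depends on $\psi$ and on bounds for $Y$, $DY$, $D^2Y$ along $\Sigma$. Finally, Simons' identity and the concavity of $F$ give, for tangent vectors $\xi$,
\begin{equation}\label{simons}
(Lh)(\xi,\xi)\ge\psi|h\xi|^2-\K h(\xi,\xi)+D^2\psi(\xi,\xi)+\ip{D\psi}Nh(\xi,\xi).
\end{equation}

\section{$C^0$ estimate}

We begin with the comparison principle. It holds for any smooth symmetric $f$ on $\Gamma_k$ with $f_i>0$.

\begin{lemma}\label{comp}
Let $u_1,u_2\in C^2(\Omega)\cap C^1(\overline\Omega)$ be admissible, with $f(\kappa[u_1])\ge f(\kappa[u_2])$. If $u_1-u_2$ is not constant, its maximum is attained only on $\partial\Omega$. Moreover, $(u_1-u_2)_\nu>0$ at each maximum point near which both functions are $C^2$ and admissible up to the boundary.
\end{lemma}

\begin{proof}
At a maximum point violating either assertion, $Du_1=Du_2$. For a fixed gradient the admissible Hessians form a convex set. Hence near this point the segment from $(Du_1,D^2u_1)$ to $(Du_2,D^2u_2)$ is admissible, and $u_1-u_2$ satisfies a linear elliptic inequality. The strong maximum principle or Hopf's lemma makes it locally constant. By connectedness it is constant.
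\end{proof}

In particular, \eqref{prob} has at most one admissible solution in $C^2(\Omega)\cap C^1(\overline\Omega)$.

\begin{theorem}\label{C0}
If $\underline u$ is a subsolution, then
\[
|\gamma u|\le M_0:=\max|\varphi|+\max|D\underline u|+\operatorname{osc}\underline u .
\]
\end{theorem}

\begin{proof}
Since $\sigma_1(\kappa)>0$, the maximum of $u$ is attained on $\partial\Omega$. There $u_\nu\ge0$, so $\gamma u\le\max\varphi$. By Lemma \ref{comp}, $\underline u-u$ attains its maximum at some $x_0\in\partial\Omega$, where $\gamma u=\varphi-u_\nu\ge\varphi-\underline u_\nu$. The lower bound now follows from $u\ge u(x_0)-\operatorname{osc}\underline u$.
\end{proof}

Thus $\Phi$, $V$ and their derivatives are bounded along $\Sigma$, uniformly in $\gamma$. By \emph{the data} we mean $f$, $\Omega$, $\inf\psi$, $|\psi|_{C^2}$, $|\varphi|_{C^3}$ and $M_0$.

\section{Global gradient estimate}

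We combine an exponential weight, as in Korevaar \cite{K}, with the boundary correction of $-\log v$ used by Qiu \cite{Q}.

\begin{theorem}\label{C1}
We have $|Du|\le M_1$, where $M_1$ depends only on the data and $\operatorname{osc}u$. If $\Omega$ is uniformly convex and $\psi$ is constant, then $M_1$ depends only on the data.
\end{theorem}

\begin{proof}
In this proof $C$ depends only on the data. Let $Y_0=\Phi(\nu+\Phi E)$ and $y=\ip N{Y_0}$, so that $vy=v^2\Phi(\Phi-Du\cdot\nu)$. For constants $A,B\ge0$ consider
\[
P=-\log v+vy+Au+Bd .
\]
Since $y$ is bounded, it suffices to bound $v$ from below at a maximum point of $P$.

In a principal frame of $\partial\Omega$, the boundary condition gives
\begin{equation}\label{mixed}
u_{\alpha\nu}=\varphi_\alpha-(\gamma+\mu_\alpha)u_\alpha,\qquad 1\le\alpha\le n-1 .
\end{equation}
The terms of $P_\nu$ containing $u_{\nu\nu}$ cancel, and on $\partial\Omega$ we get
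\begin{equation}\label{Pnu}
P_\nu=v^2\Big[\sum_\alpha\big(\varphi_\alpha u_\alpha-(\gamma+\mu_\alpha)u_\alpha^2\big)
+\Phi(\varphi_\nu-\gamma\Phi)\Big]+A\Phi-B .
\end{equation}
Put $p=\nabla\log v$. By \eqref{id1}--\eqref{id3},
\[
L(-\log v)=\K+|p|_F^2-\ip{D\psi}N,\qquad |L(vy)|\le Cv(\K+|p|_F^2),
\]
and $Lu=\psi v>0$, $|Ld|\le C$. So there is $v_0>0$, depending only on the data, such that
\begin{equation}\label{LP}
LP\ge\tfrac12(\K+|p|_F^2)-|D\psi|-CB\qquad\text{where }v\le v_0 .
\end{equation}

Suppose first that $\Omega$ is uniformly convex and $\psi$ is constant, and take $A=B=0$. At an interior maximum, \eqref{LP} gives $v>v_0$. At a boundary maximum $P_\nu\ge0$, so \eqref{Pnu} bounds $\sum u_\alpha^2$, and $u_\nu=\Phi$ is bounded. This proves the second assertion.

In general take $A\ge1$ and $B=CA$, with $C$ so large that $P_\nu<0$ on $\partial\Omega$. The maximum is then interior. Suppose that $v\le v_0$ there. By \eqref{LP}, $\K+|p|_F^2\le CA$. Write $\nabla y=-hY_0+r$ with $|r|\le C$, and set
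\[
\zeta=AE^T+B\nabla d+vr,\qquad Y=(1-vy)E^T-v^2Y_0^T .
\]
The equation $\nabla P=0$ becomes
\[
\zeta=(1-vy)p+v\,hY_0=-v^{-1}hY .
\]
The first expression shows that $|\zeta|_F^2\le CA$. Next, $Y=E+O(v)$ and $\ip{\nabla d}E=O(v)$. After decreasing $v_0$, independently of $A$, we therefore have $|Y|\le2$ and $\ip\zeta Y\ge A/2$. In a principal frame of $\Sigma$, the product $\zeta_iY_i=-\kappa_iY_i^2/v$ can be positive only if $\kappa_i<0$. By \eqref{P},
\[
\frac A2\le2\Big(\sum_{\kappa_i<0}\zeta_i^2\Big)^{1/2}\le C|\zeta|_F\le C\sqrt A .
\]
This is false for a large fixed $A$. Hence $v>v_0$ at the maximum.
\end{proof}

\section{Global second derivative estimate}

In this section $c$ and $C$ depend only on the data and $M_1$. Fix $a>0$, depending only on $M_1$, with $v\ge2a$, and put $M=1+\max_\Sigma|h|$.

\begin{theorem}\label{C2}
If \eqref{S} holds, then $|D^2u|\le C$ on $\overline\Omega$.
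\end{theorem}

The proof has three steps. We first show that $w$ is small in a collar whose width does not depend on $M$. We then bound $M$ by the boundary values of $h(V,V)=b^2vu_{\nu\nu}$. Finally we show that these values are $o(M)$.

\subsection{A barrier and a boundary modulus of continuity}
Condition \eqref{S} enters only through the following lemma.

\begin{lemma}\label{barrier}
There are positive constants $c_0,K_0,d_0$, depending only on the data and $M_1$, such that
\[
-Ld+K_0|\nabla d|_F^2\ge c_0\qquad\text{where }d<d_0 .
\]
\end{lemma}

\begin{proof}
For $x$ near $\partial\Omega$ and any unit vector $N$ with $\ip NE\ge2a$, let $B_K(x,N)$ be the restriction of the form $-D^2d+K\,Dd\otimes Dd$ to $N^\perp$.

Let $x\in\partial\Omega$. On $\nu^\perp\subset\R^{n+1}$ the form $-D^2d$ has eigenvalues $(\mu_1,\mu',0)$, of which $\mu_1$ is the largest. Let $\tilde\mu$ be its eigenvalues on the hyperplane $N^\perp\cap\nu^\perp$ of $\nu^\perp$. By Cauchy interlacing, $\tilde\mu$ dominates $(\mu',0)$ entry by entry after ordering. Thus $\tilde\mu\in\Gamma_{k-1}$ and $f_\infty(\tilde\mu)\ge f_\infty(\mu',0)$.

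As $K\to\infty$, one eigenvalue of $B_K$ tends to $+\infty$ and the others tend to $\tilde\mu$. Also $|\ip\nu N|\le1-2a^2$. So for large $K$ the eigenvalues of $B_K$ lie in $\Gamma_k$, and
\[
F(B_K)>(1-a^2)f_\infty(\mu',0).
\]
These properties persist when $K$ increases and when $(x,N)$ is perturbed, with $\mu'$ taken at the nearest boundary point. By compactness and \eqref{S}, there are $K_0,d_0,c_0$ with $F(B_{K_0})\ge\psi|\ip{Dd}N|+c_0$ for $d<d_0$. Concavity and homogeneity give $F^{ij}(B_{K_0})_{ij}\ge F(B_{K_0})$, and \eqref{id1} finishes the proof.
\end{proof}

\begin{lemma}\label{modulus}
For every $t>0$ there is $s\in(0,d_0)$, depending only on $t$, the data and $M_1$, such that $|w|\le t$ where $d\le s$.
\end{lemma}

\begin{proof}
It suffices to obtain $|w|\le Ct$ for small $t$. Let $\tilde Lg=Lg+2\ip{\nabla\log v}{\nabla g}_F$. For $0<s<r<d_0$ put
\[
\varrho=-t\log(1+d/s),\qquad \ell=(s+d)^{-1}\qquad\text{on }\{d<r\}.
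\]
Take $r$ so small that $\ell\ge2K_0$. By Lemma \ref{barrier} and Young's inequality,
\[
\tilde L\varrho\ge t\ell(-Ld)+t\ell^2|\nabla d|_F^2-Ct\ell\sqrt\K\,|\nabla d|_F
\ge c_0t\ell-C_1t\K .
\]
Let $g=\pm w+(C_1+1)t$. By \eqref{id2} and \eqref{id3},
\[
\tilde L(g/v)=v^{-1}(Lg-gLv/v)\ge(C_1+1)t\K-C\sqrt\K .
\]
Hence $\tilde L(g/v+\varrho)\ge c_0t\ell-C/t$. Since $\ell\ge1/(2r)$, this is positive for a small $r=r(t)$. Now choose $s$ so small that $g/v+\varrho\le0$ on $\{d=r\}$. On $\partial\Sigma$ this function is at most $Ct$, so the same bound holds on $\{d<r\}$. Where $d\le s$ we have $\varrho\ge-t\log2$, and therefore $\pm w\le Ct$.
\end{proof}

\subsection{Reduction to the double normal derivative on the boundary}

\begin{lemma}\label{reduce}
We have $M\le C\big(1+\max_{\partial\Sigma}|h(V,V)|\big)$.
\end{lemma}

The weight $(v-a)^{-1}$ below comes from \cite{CNS}, and the subtraction of a bounded tensor to remove the mixed derivatives comes from \cite{LTU}. As in the interior estimates for $\sigma_k/\sigma_{k-1}$ (see \cite{SUW}), the term $\psi|h\xi|^2$ in \eqref{simons} controls all errors of lower order.

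\begin{proof}
We shall choose $\delta\in(0,1)$, and then $B,B'\ge1$ depending on $\delta$. Constants $C_\delta$ may depend on $\delta$. Constants $C'$ may depend on $\delta$, $B$ and $B'$. None of them depends on $M$.

Let $t=\delta/B$ and take $s$ from Lemma \ref{modulus}. Let $\chi=\chi(d)$ be a cutoff with $0\le\chi\le1$, equal to $1$ near $\partial\Omega$ and supported in $\{d<s\}$. Put
\[
Z=\chi V,\qquad z=\ip NZ=\chi w,\qquad \V=|hZ|_F^2 .
\]
Then $|z|\le t$. Define symmetric tensors on $\Sigma$ by
\begin{gather*}
\hat g(Y,Y)=|Y|^2-\ip YZ^2+\delta\ip Y\nu^2,\\
S(Y,Y)=2\chi b^{-1}\ip Y\nu\ip N{D_YV},\qquad \hat h=h-S .
\end{gather*}
On the support of $\chi$ we have $|V|=1$ and $\ip V\nu=b\ge c$. It follows that $c\delta|Y|^2\le\hat g(Y,Y)\le C|Y|^2$. Also $|S|\le C$. Let
\[
\Psi=-\log(v-a)+\Theta+B'd,\qquad \Theta=Bz^2+\beta z,\qquad
\beta=\frac{av\Phi}{b(v-a)} .
\]

Suppose that the maximum of $e^\Psi\hat h(\xi,\xi)/\hat g(\xi,\xi)$ over all nonzero tangent vectors is attained at $\xi\in T_{X_0}\Sigma$. Normalize $\hat g(\xi,\xi)=1$ and put $\lambda=\hat h(\xi,\xi)$. We have $-C\le\Psi\le C'$ on $\Sigma$, and $\Psi\le C$ on $\partial\Sigma$. Since $\sigma_1>0$, the largest principal curvature controls $|h|$. So we may assume $\lambda\ge1$, and then
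\begin{equation}\label{Mlambda}
M\le C'\lambda,\qquad\text{and}\qquad M\le C\lambda\ \text{ if }X_0\in\partial\Sigma .
\end{equation}

\medskip
\noindent\emph{Case 1: $X_0$ is an interior point.}
Extend $\xi$ by parallel transport along the geodesics from $X_0$. Regarded as an $\R^{n+1}$-valued function, it satisfies at $X_0$
\begin{equation}\label{xi}
\nabla_i\xi=(h\xi)_iN,\qquad
\ip{L\xi}Y=\ip{\nabla\psi}\xi\ip NY-\ip{h\xi}{hY}_F .
\end{equation}
Put $q=\hat g(\xi,\xi)$ and $H=\hat h(\xi,\xi)$. At $X_0$ we have $q=1$, and the maximality of $\log H-\log q+\Psi$ gives
\begin{equation}\label{max}
\frac{\nabla H}\lambda=\nabla q-\nabla\Psi,\qquad
0\ge\frac{LH}\lambda-\frac{|\nabla H|_F^2}{\lambda^2}-Lq+L\Psi .
\end{equation}

We first estimate the derivatives of $q$. The normalization and $|Z|\le1$ imply
\[
|\xi|\le C\delta^{-1/2},\qquad \delta\ip\xi\nu^2\le1,\qquad
|\xi-\ip\xi ZZ|^2\le|\xi|^2-\ip\xi Z^2\le1 .
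\]
Consequently
\begin{equation}\label{hxi}
|h\xi|_F\le\sqrt\K+C_\delta\sqrt\V .
\end{equation}
By \eqref{xi} and $|z|\le\delta$,
\begin{align*}
|\nabla\ip\xi Z|_F&\le\delta|h\xi|_F+C', &
|L\ip\xi Z|&\le|h\xi|_F\sqrt\V+C'\sqrt\K,\\
|\nabla\ip\xi\nu|_F&\le C|h\xi|_F+C', &
|L\ip\xi\nu|&\le C|h\xi|_F\sqrt\K+C'\sqrt\K .
\end{align*}
Since $|\xi|$ is constant, we obtain $|\nabla q|_F\le C\sqrt\delta\,|h\xi|_F+C'$ and
\[
Lq\le C_\delta|h\xi|_F\sqrt\V+C\delta|h\xi|_F^2+C\sqrt\delta\,|h\xi|_F\sqrt\K+C'\sqrt\K .
\]
With \eqref{hxi} and Young's inequality, this gives
\begin{equation}\label{q}
\max\{|\nabla q|_F^2,\,Lq\}\le C\sqrt\delta\,\K+C_\delta\V+C'\sqrt\K .
\end{equation}

Next we treat $\Theta$. By \eqref{id3},
\[
\tfrac12\V-C'\le|\nabla z|_F^2\le2\V+C',\qquad |Lz|\le t\K+C'\sqrt\K .
\]
Also $|\beta|\le C$, $|\nabla\beta|_F\le C\sqrt\K$ and $|L\beta|\le C\K$. Using $Bt=\delta$, we find
\begin{equation}\label{Theta}
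\begin{aligned}
|\nabla\Theta|_F^2&\le C\delta\K+C\V+C',\\
L\Theta&\ge(B-C_\delta)\V-C\delta\K-C'\sqrt\K .
\end{aligned}
\end{equation}

Put $p=\nabla v/(v-a)$, so that $|p|_F\le C\sqrt\K$. By \eqref{id2},
\begin{equation}\label{weight}
L(-\log(v-a))\ge(1+a)\K+|p|_F^2-C .
\end{equation}
The first relation in \eqref{max} reads $\nabla H/\lambda=p+(\nabla q-\nabla\Theta-B'\nabla d)$. By \eqref{q} and \eqref{Theta},
\begin{equation}\label{gradH}
\frac{|\nabla H|_F^2}{\lambda^2}\le|p|_F^2+\Big(\frac a4+C\sqrt\delta\Big)\K+C_\delta\V+C'\sqrt\K .
\end{equation}

Finally, $S(\xi,\xi)$ is a polynomial in the components of $\xi$ and $N$, whose coefficients are smooth functions of position. By \eqref{id1} and \eqref{xi}, $|L(S(\xi,\xi))|\le C'\K$. We may assume that $\lambda$ exceeds any given $C'$. Then $h(\xi,\xi)\ge\lambda/2$ and $|h\xi|^2\ge h(\xi,\xi)^2/|\xi|^2\ge c\delta\lambda^2$. So \eqref{simons} yields
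\begin{equation}\label{LH}
\frac{LH}\lambda\ge c\delta\lambda-\K-\frac{C'}\lambda\K-C' .
\end{equation}
Inserting \eqref{q}--\eqref{LH} into \eqref{max}, we arrive at
\[
0\ge c\delta\lambda+\Big(\frac{3a}4-C\sqrt\delta-\frac{C'}\lambda\Big)\K+(B-C_\delta)\V-C'\sqrt\K .
\]
Fix $\delta$ with $C\sqrt\delta\le a/4$, and then $B\ge C_\delta$. For $\lambda\ge4C'/a$ the right side is at least
\[
c\delta\lambda+\frac a4\K-C'\sqrt\K\ge c\delta\lambda-C' .
\]
Thus $M\le C'$ in this case, for any choice of $B'$.

\medskip
\noindent\emph{Case 2: $X_0\in\partial\Sigma$.}
Here $T_{X_0}\Sigma=T_{X_0}\partial\Sigma\oplus\R V$. Let $Y$ be tangent to $\partial\Sigma$. Then $\ip Y\nu=0$, so $\hat g(V,Y)=0$. Differentiating $w=0$ along $Y$ gives
\[
h(V,Y)=\ip N{D_YV}=S(V,Y),
\]
so $\hat h(V,Y)=0$ as well. We may therefore take $\xi$ either parallel to $V$ or tangent to $\partial\Sigma$.

In the first case $\lambda=\hat h(V,V)/(\delta b^2)$, and the lemma follows from \eqref{Mlambda}.

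In the second case $\xi=\tau+u_\tau E$, with $\tau$ tangent to $\partial\Omega$. Extend $\xi$ by this formula along the inner normal segment, keeping $\tau$ constant, and define $q$ and $H$ as before. Then $H=vu_{\tau\tau}-S(\xi,\xi)$, and $S(\xi,\xi)=0$ at $X_0$. Differentiating the boundary condition twice along $\partial\Omega$ gives $|u_{\tau\tau\nu}|\le C_\delta M$. By \eqref{mixed}, and since $\chi=1$ near the boundary,
\[
|q_\nu|\le C_\delta,\qquad |\partial_\nu(S(\xi,\xi))|\le C_\delta M .
\]
Using the second inequality in \eqref{Mlambda}, we get at $X_0$
\[
0\le\partial_\nu(\log H-\log q+\Psi)
\le C_\delta-\frac{a\,v_\nu}{v(v-a)}+\beta w_\nu-B' .
\]
By \eqref{mixed} and the formula for $w$,
\[
v_\nu=-v^3\Phi u_{\nu\nu}+O(1),\qquad w_\nu=-bvu_{\nu\nu}+O(1).
\]
The choice of $\beta$ makes the terms containing $u_{\nu\nu}$ cancel. Hence $B'\le C_\delta$. Fixing $B'$ larger than this constant excludes the second case.
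\end{proof}

\subsection{Estimate of the double normal derivative on the boundary}

\begin{lemma}\label{normal}
For every $\varepsilon\in(0,1)$ we have $|h(V,V)|\le\varepsilon M+C_\varepsilon$ on $\partial\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $M$ is large in terms of $\varepsilon$, the data and $M_1$. Work in the layer $\{d<1/(4M)\}$ with $\rho=-d+Md^2$. There $|\nabla d|\ge v\ge2a$. By Lemma \ref{barrier} and the last inequality in \eqref{P},
\[
L\rho=(1-2Md)(-Ld)+2M|\nabla d|_F^2
\ge\frac{c_0}2+M|\nabla d|_F^2\ge\frac{c_0}2+\frac{c_1\K}M .
\]
By Lemma \ref{modulus}, $|w|\le\varepsilon\min\{c_1/2,1/8\}$ in the layer. Hence \eqref{id3} gives
\[
L(\pm w+\varepsilon M\rho)\ge\frac{c_0\varepsilon}2M+\frac{c_1\varepsilon}2\K-C\sqrt\K
\ge\frac{c_0\varepsilon}2M-\frac C\varepsilon>0 .
\]
The functions $\pm w+\varepsilon M\rho$ vanish on $\partial\Sigma$. They are negative on $\{d=1/(4M)\}$, where $M\rho=-3/16$. So $|w|\le\varepsilon Md$ in the layer, and $|\nabla_Vw|\le\varepsilon M$ on $\partial\Sigma$. The lemma follows from $\nabla_Vw=-h(V,V)+\ip N{D_VV}$.
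\end{proof}

Lemmas \ref{reduce} and \ref{normal} give $M\le C\varepsilon M+C_\varepsilon$. Choosing $\varepsilon$ small proves Theorem \ref{C2}.

\section{Existence of solutions}

\subsection{Proof of Theorem \ref{th1}}
A solution is a subsolution, and uniqueness was noted after Lemma \ref{comp}. Assume that a subsolution exists. We solve \eqref{prob} for any fixed $\gamma\in(0,1]$.

Let $u_0=\varepsilon|x|^2$, with $\varepsilon>0$ so small that $\psi_0:=f(\kappa[u_0])\le\psi$. For $0\le t\le1$ consider \eqref{prob} with the data
\[
\psi_t=(1-t)\psi_0+t\psi,\qquad
\varphi_t=(1-t)(\partial_\nu u_0+\gamma u_0)+t\varphi .
\]
At $t=0$ it is solved by $u_0$. The linearized equation has no term of order zero, and its boundary operator is $\partial_\nu+\gamma$. The linearized problem is therefore uniquely solvable, and the set of $t$ for which an admissible solution exists is open.

Since $\psi_t\le\psi$, the subsolution and condition \eqref{S} serve for every $t$. Theorems \ref{C0}, \ref{C1} and \ref{C2} give a uniform $C^2$ bound. As $Q_1>\dots>Q_k\ge c$, the curvatures stay in a compact subset of $\Gamma_k$. The equation is thus uniformly elliptic, and it is concave in $D^2u$. For such equations with an oblique boundary condition, the estimate of Lieberman--Trudinger \cite{LT} turns a $C^2(\overline\Omega)$ bound into a $C^{2,\alpha}(\overline\Omega)$ bound. Schauder theory then bounds all higher derivatives. So the set of $t$ is also closed, and it contains $1$. \qed

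\subsection{Proof of Theorem \ref{th2}}
As in \cite{LTU,QX}, we let $\gamma\to0$. Let $u^\gamma$ solve \eqref{prob}, and fix $x_0\in\Omega$. Theorems \ref{C0}, \ref{C1} and \ref{C2} bound $\gamma u^\gamma$, $Du^\gamma$ and $D^2u^\gamma$ independently of $\gamma$. The higher derivatives are bounded as above. Along a sequence $\gamma\to0$, the numbers $-\gamma u^\gamma(x_0)$ converge to some $c$, and $u^\gamma-u^\gamma(x_0)$ converges smoothly to an admissible solution with boundary condition \eqref{neumann}.

Let $(u_1,c_1)$ and $(u_2,c_2)$ be two solutions. If $u_1-u_2$ were not constant, Lemma \ref{comp} would give both $c_1>c_2$ and $c_2>c_1$. So it is constant, and $c_1=c_2$. \qed

\subsection{Proof of Theorem \ref{th3}}
Define $f>0$ on $\Gamma_k$ by
\[
\sum_{l=0}^{k-1}p_l=1,\qquad p_l=\alpha_lf^{k-l}\sigma_l/\sigma_k .
\]
The equation becomes $f=1$. The function $f$ is smooth, symmetric and homogeneous of degree one. Each $\sigma_l/\sigma_k$ is convex by Proposition \ref{basic}. Hence $\{f\ge1\}$ is convex, $f$ is concave, and $\sum f_i\ge f(1,\dots,1)$. From $p_{k-1}\le1$ we get $Q_k\ge\alpha_{k-1}f$. Differentiating the defining relation gives
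\[
f_i=\sum_{j=1}^kc_j\,\partial_iQ_j,\qquad
c_j=\frac f{Q_j}\,\frac{\sum_{l<j}p_l}{\sum_l(k-l)p_l}\in\Big[0,\frac1{\alpha_{k-1}}\Big].
\]
So \eqref{P} follows from \eqref{trace}, Proposition \ref{negative} and Lemma \ref{key}. Finally, $f_\infty(\lambda)$ is the positive root of
\[
\sigma_{k-1}(\lambda)=\sum_{l\ge1}\alpha_lf_\infty^{k-l}\sigma_{l-1}(\lambda).
\]
Thus \eqref{serrin2} is \eqref{S} with $\psi=1$, and the two preceding proofs apply. \qed

\section{Sharpness of the boundary condition}

To prove Theorem \ref{th4}, we construct a solution with a cuspidal edge, and a domain which touches the projection of that edge at one point. The letters $a,r,s,t$ are now used with new meanings.

Write $\mathcal Q=\sigma_{k-1}/\sigma_{l-1}$ on $\R^{n-1}$. Choose $a,a'>0$ with $\mathcal Q(a,\dots,a,a')=1$; by homogeneity the ratio $a'/a$ is arbitrary. As $a'/a\to0$, we have $\mathcal Q(a,\dots,a,0)\to1$ if $k\le n-1$, and $a\to\infty$ if $k=n$. By monotonicity it suffices to find an example in which all principal curvatures of $\partial\Omega$ are at least $a$.

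\medskip
\noindent\emph{Step 1: the hypersurface.}
For $\omega\in\mathbb S^{n-2}$ and $\omega'\in\mathbb S^1$ put, in $\R^{n-1}\times\R^2$,
\[
X=(r(\theta)\omega,s(\theta)\omega'),\qquad
\mathbf n(\theta)=(\omega\cos\theta,\omega'\sin\theta),\qquad T=\partial_\theta\mathbf n .
\]
Let $\lambda=(\frac{\cos\theta}r,\dots,\frac{\cos\theta}r,\frac{\sin\theta}s)\in\R^{n-1}$. Near $\theta_0\in(0,\pi/2)$, solve
\[
r'=-R\sin\theta,\qquad s'=R\cos\theta,\qquad
R=\frac{\sigma_{k-1}(\lambda)-\sigma_{l-1}(\lambda)}{\sigma_l(\lambda)-\sigma_k(\lambda)},
\]
with initial values such that $\lambda(\theta_0)=(a,\dots,a,a')$. At $\theta_0$ the numerator of $R$ vanishes. The denominator is positive there, because $\sigma_k/\sigma_{k-1}<\sigma_l/\sigma_{l-1}$. Thus $r'=s'=0$ at $\theta_0$, and $R'(\theta_0)$ has the sign of
\[
-a\tan\theta_0\sum_{i\le n-2}\partial_i\mathcal Q+a'\cot\theta_0\,\partial_{n-1}\mathcal Q .
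\]
Fix $\theta_0$ so small that this is positive.

For $\theta$ slightly larger than $\theta_0$, the map $X$ is an immersion with $X_\theta=RT$ and normal $N=-\mathbf n$. Its principal curvatures $(1/R,\lambda)$ are positive, and they satisfy $\sigma_k=\sigma_l$ by the definition of $R$. The curvature $1/R$ tends to infinity at the edge $\mathcal C=\{\theta=\theta_0\}$.

\medskip
\noindent\emph{Step 2: the graph.}
Take a point of $\mathcal C$ as the origin, and evaluate $\mathbf n$ and $T$ at its parameters $\omega,\omega'$. Let $e$ be a unit tangent to the circle factor there. Put $\theta_1=\theta_0/2$. For small $\eta>0$ choose as the vertical direction
\[
E=e\cos\eta-T(\theta_1)\sin\eta .
\]
At the origin $\ip NE=\sin\eta\,\sin(\theta_0-\theta_1)>0$. Use orthonormal coordinates $(x',x_n)$ on $E^\perp$ with $x_n=-\ip X{\mathbf n(\theta_1)}$.

Near the origin $\mathcal C$ projects onto a hypersurface $x_n=g(x')$ with $g(0)=0$ and $Dg(0)=0$. The eigenvalues of $D^2g(0)$ are
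\[
a\,\frac{\cos\theta_1}{\cos\theta_0}\quad(n-2\text{ times}),\qquad
\frac{a'\sin\theta_1}{\sin\theta_0\,\sin^2\eta}.
\]
Fix $\eta$ so small that $D^2g\ge a_1I$ near $0$ for some $a_1>a$.

Regard $t=x_n-g(x')$ as a function of $(\omega,\omega',\theta)$. Both $t$ and $\partial_\theta t$ vanish on $\{\theta=\theta_0\}$. At the origin $\partial_\theta^2t=R'(\theta_0)\sin(\theta_0-\theta_1)>0$. So $t=y^2$ for a smooth function $y$ with $\partial_\theta y>0$, and $(x',y)$ are local coordinates on the parameter space. The part $\theta\ge\theta_0$ is therefore the graph of a function $u$ over $\{t\ge0\}$ near $0$. Since $X$ and $N$ are smooth in the parameters, both $u$ and $Du$ are smooth functions of $(x',\sqrt t)$.

\medskip
\noindent\emph{Step 3: the domain.}
In a small fixed ball about $0$ put
\[
G=g(x')-x_n+A|x|^4,\qquad \Omega=\{G<0\},
\]
with $A$ large. The function $G$ is convex and takes negative values, and $|x|\le A^{-1/3}$ on $\overline\Omega$. So $\Omega$ is a smooth convex domain. Its normal curvature in a unit tangent direction $\tau=(\tau',\tau_n)$ is at least
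\[
\frac{a_1|\tau'|^2+4A|x|^2}{|DG|},\qquad\text{where }\ |DG+e_n|\le C|x|+4A|x|^3 .
\]
Fix a small $\varepsilon_1>0$. Where $A|x|^3\le\varepsilon_1$, both $|DG|$ and $|\tau'|$ are close to $1$, so this curvature is at least $a$. Elsewhere it is at least $c\varepsilon_1/|x|\ge c\varepsilon_1A^{1/3}$, which exceeds $a$ for large $A$. For large $A$, a lower hemisphere of radius $2A^{-1/3}$ is also a strict subsolution on $\overline\Omega$.

We have $t>0$ on $\overline\Omega\setminus\{0\}$. Hence $u$ belongs to $C^1(\overline\Omega)$ and is a smooth admissible solution on $\overline\Omega\setminus\{0\}$, while $D^2u$ is unbounded near $0$. On $\partial\Omega$ we have $\sqrt t=\sqrt A\,|x|^2$. So $u$ and $u_\nu$ are smooth functions on $\partial\Omega$.

\medskip
\noindent\emph{Step 4: nonexistence.}
For \eqref{robin} take $\varphi=u_\nu+u$. By Lemma \ref{comp}, any admissible solution in $C^2(\overline\Omega)$ would equal $u$, which is impossible.

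For \eqref{neumann} take $\varphi=u_\nu$, and suppose that $\tilde u\in C^2(\overline\Omega)$ is an admissible solution with constant $c$. Then $\tilde u-u$ is not constant, so its maximum and minimum are attained at two different boundary points. These give $c\ge0$ and $c\le0$. One of the two points is not the origin, and there Lemma \ref{comp} makes the inequality strict. This contradiction proves Theorem \ref{th4}. \qed

\end{document}
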